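\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Recovery of the Laplace Spectrum from Point Clouds\\ with Noise of Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

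\begin{document}
\maketitle

\begin{abstract}
Samples from an $m$-dimensional manifold can be used to estimate the first
eigenvalues and eigenfunctions of a weighted Laplace--Beltrami operator. If the
samples are moved by noise of size $\delta$, every estimator of the eigenvalues
can be forced to make an error of order $\delta$, or of order $\delta^2$ if the
noise is centred. We show that both limits disappear when the noise is
independent of the samples, although its distribution is arbitrary and unknown.
If the manifold has $s+1$ derivatives, the density has $s$ derivatives and the
noise has $2s$ moments, with $s>m/2+1$, then the minimax error for each nonzero
eigenvalue is of exact order
\[
  n^{-1/2}+\delta^{2s},
\]
for every sample size $n$ and every $\delta\leq1$. For the eigenspaces, the
noise contributes $\delta^{s+1}$, which is also sharp. Consequently, on a smooth
manifold, noise that decays like any power of $n$ leaves the parametric rate
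for the eigenvalues unchanged. The proof rests on the fact that every direction
is normal to a closed manifold somewhere, so the point cloud reveals the moments
of its own noise.
\end{abstract}

\section{Introduction}\label{sec:intro}

Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} represent a point
cloud by the first eigenvectors of a graph Laplacian. For i.i.d.\ samples from a
density on an $m$-dimensional manifold, these eigenvectors and their eigenvalues
estimate those of a weighted Laplace--Beltrami operator. Much is known about
this estimation problem when there is no noise. Calder and Garc\'ia Trillos
\cite{CGT} obtain the rate $O(\varepsilon)$ for the graph Laplacian with
bandwidth $\varepsilon\asymp(\log n/n)^{1/(m+4)}$. Garc\'ia Trillos, Li and
Venkatraman \cite{GTLV} improve it to $n^{-2/(m+4)}$, up to logarithms. On a
known manifold, Chaubet and Divol \cite{CD} determine the minimax rate for the
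eigenvalues, which is $n^{-1/2}$ if the density is smooth enough.

Less is known for noisy samples. Ageev and Aizenbud \cite{AA} allow each point
to be moved arbitrarily by at most $\delta$, and bound the eigenvalue error of
the graph Laplacian by $O(\varepsilon+\delta/\varepsilon)$. The clean rate is
therefore kept if $\delta=O(\varepsilon^2)$. For larger noise they first apply a
denoiser, which needs a prescribed noise distribution and an additional dataset.
This leaves a basic question: how much noise can the spectrum withstand,
whatever the method, if the noise distribution is not known?

Two examples suggest that the answer is very little. Let $x$ be uniform on the
unit sphere and let $\xi$ be the noise. If $\xi=\delta x$, then $x+\xi$ is a
clean sample from the sphere of radius $1+\delta$. If $\xi$ is uniform among the
tangent vectors at $x$ of length $\delta$, then $\E[\xi\mid x]=0$, and $x+\xi$
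is a clean sample from the sphere of radius $\sqrt{1+\delta^2}$. So no estimator
has eigenvalue error below order $\delta$ for arbitrary noise, or below order
$\delta^2$ for centred noise, however smooth the manifold is.

In both examples the noise depends on the point. We answer the question in the
additive model, where the noise vectors are i.i.d.\ and independent of the
points, and nothing is known about their distribution except a moment bound.
They may be anisotropic, skewed, discrete or unbounded, and their coordinates
may be dependent. In this model the effect of the noise can be removed to an
order that grows with the smoothness of the manifold and the density, and we
find this order exactly.

\subsection{Setting and main results}

The precise hypotheses are in Section~\ref{sec:setup}. We observe
$y_i=x_i+\xi_i$, $i=1,\dots,n$. The $x_i$ are i.i.d.\ with density $\rho$ on an
unknown closed manifold $\M\subset\R^d$. The manifold has $s+1$ bounded
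derivatives and the density has $s$, where $s>m/2+1$ is an integer. The $\xi_i$
are i.i.d., centred, independent of the $x_i$, and
$\E|\xi_i|^{2s}\leq\delta^{2s}$. Let $\lambda_l$ be the $l$-th eigenvalue of
\[
  \Delta_\rho f=-\frac1{2\rho}\operatorname{div}(\rho^2\nabla f),
\]
the limit of the unnormalized graph Laplacian. Corollary~\ref{cor:minimax}
shows that, for each $l\geq2$,
\[
  \inf_{\hat\lambda}\ \sup\ \E|\hat\lambda-\lambda_l|
  \;\asymp\; n^{-1/2}+\delta^{2s}
  \qquad\text{for all }n\geq1\text{ and }0\leq\delta\leq1,
\]
where the supremum is over manifolds, densities and noise distributions. Thus
the noise does not change the rate exactly when $\delta=O(n^{-1/(4s)})$.

The upper bound, Theorem~\ref{thm:eigenvalue}, also holds for the
Laplace--Beltrami operator and for all the operators of diffusion maps. It needs
no spectral gap. Theorem~\ref{thm:projector} estimates the spectral projectors,
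with multiple eigenvalues allowed, within
\[
  O\bigl(n^{-(s+1)/(2s+m+4)}+\delta^{s+1}\bigr).
\]

Theorem~\ref{thm:lower} shows that the powers of $\delta$ cannot be improved. It
gives two models whose observations have \emph{the same} distribution, while
their eigenvalues differ by $c\delta^{2s}$ and their eigenspaces by
$c\delta^{s+1}$. It also shows that the eigenvalue error can be of order
$(\delta/\log n)^{2s}$ when the noise is bounded and its distribution is known.
So, in the worst case, knowing the distribution gains at most a logarithmic
factor.

\subsection{Idea of the proofs}

The estimator fits a smooth measure $\hat\mu$ and a noise distribution $\hat\nu$
so that $\hat\mu*\hat\nu$ is close to the empirical measure. We must therefore
show that $\mu*\nu\approx\mu'*\nu'$ forces $\mu\approx\mu'$.

For a test function $F$ with $s$ derivatives along the manifold, the average
$\int F(x+\xi)\,d\mu(x)$ has $2s$ derivatives in $\xi$, since $s$ derivatives
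can be placed on $F$ and $s$ on $\mu$ (Lemma~\ref{lem:translate}). Up to an
error $O(\delta^{2s})$, the noise therefore acts only through its moments of
order less than $2s$.

These moments can be read from the data. Given a direction $v$, the function
$x\mapsto v\cdot x$ has a maximum on the manifold, and there $v$ is normal. Near
that point the manifold has no thickness in the direction $v$, so all the
thickness of the cloud comes from the noise. To use this, we test with the
$k$-th power of a function that vanishes on the support of $\mu'$. For $k\geq2$
its integral against $\mu$ is at most \emph{quadratic} in the displacement $w$
between the two manifolds. Hence the moments of the two noises agree up to
$O(\|w\|_{L^2}^2)$ and the error terms (Lemma~\ref{lem:calibration}). In turn,
a weak norm of $w$ is bounded linearly by the discrepancy of the moments, and
the quadratic term can be absorbed (Proposition~\ref{prop:stability}). This weak
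norm, with a similar one for the density, controls the eigenvalues.

For the lower bound we perturb the density at frequency $1/\delta$. The Fourier
transform of the perturbation is very small at lower frequencies, and we arrange
that it vanishes to high order at the zeros of the Fourier transform of the
measure. The perturbation can then be moved from the measure to the noise.

\subsection{Comparison with previous work}

The spectral stability results of Burago, Ivanov and Kurylev \cite{BIK}, of
Divol \cite{Divol} and of Ageev and Aizenbud \cite{AA} apply to arbitrary
displacements, so the first example above limits them to errors of order at
least $\delta$. Garc\'ia Trillos, Sanz-Alonso and Yang \cite{GTSY} treat centred
noise normal to the manifold. By local averaging they reduce the error in the
distances between nearby points to order $\delta^{3/2}$.

For the estimation of the manifold itself, the methods of \cite{FILN,YSLY} have
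error of order $\delta^2$, up to logarithms, under Gaussian noise. Puchkin and
Spokoiny \cite{PS} prove upper and lower bounds with a term $\delta^2$ for
bounded, conditionally centred noise. Aizenbud and Sober \cite{AS} allow a fixed
noise level, for observations that are uniform in a tube.

The closest work on unknown noise distributions is that of Gassiat, Le Corff and
Leh\'ericy \cite{GLL} and of Capitao-Miniconi, Gassiat and Leh\'ericy
\cite{CGL}. They assume that the noise splits into two independent blocks of
coordinates. Under a dependence condition on the signal, they recover its
distribution and support at logarithmic rates, for noise of any size. We assume
no such splitting, and Theorem~\ref{thm:lower} shows that exact recovery is then
impossible in our model. The idea that the geometry of the support can replace
knowledge of the noise is due to these authors, but our mechanism is different
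from theirs.

Several of our tools are borrowed. The class of manifolds follows Aamari and
Levrard \cite{AL}. Minimum distance estimation on an unknown submanifold,
combined with interpolation between weak norms, is used by St\'ephanovitch
\cite{St}. Chaubet and Divol \cite{CD} control the eigenspaces by a negative
Sobolev norm of the density on a fixed manifold. Our approximate deconvolution
is Van Cittert's iteration, and the eigenfunction bound uses Aubin--Nitsche
duality. Hiding oscillating perturbations behind noise is standard in lower
bounds for deconvolution \cite{Fan,GPVW}.

\subsection{Application to denoising}

The estimate $\hat\mu$ can be used to replace the observations by a new point
cloud. Suppose that $\M$ and $\rho$ are smooth and that $\delta\leq n^{-a}$ for
some $a>0$. Corollary~\ref{cor:graph} shows that, if $s$ is large enough, the
eigenvalues of the graph Laplacian on a sample from $\hat\mu$ converge at the
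clean rate $O(\varepsilon)$ of \cite{CGT}. The noise may be far larger than the
bandwidth, and no additional dataset is used.

\subsection{Organization of the paper}

Sections~\ref{sec:setup} and~\ref{sec:results} contain the model, the estimator
and the theorems. Section~\ref{sec:calibration} separates the measure from the
noise. Sections~\ref{sec:eigenvalue} and~\ref{sec:eigenfunction} deduce the
upper bounds, and Section~\ref{sec:lower} proves the lower bounds. The
application to graph Laplacians is in Appendix~\ref{app:graph}.

\section{Setup}\label{sec:setup}

Fix integers $1\leq m<d$ and $s>m/2+1$, and a constant $K\geq1$. Put
\[
  q:=\lfloor m/2\rfloor+2,
  \qquad\text{so that}\qquad m/2<q-1<s.
\]
Let $\M\subset\bar B(0,K)\subset\R^d$ be a compact, connected, $m$-dimensional
submanifold without boundary, with reach at least $1/K$. For $x\in\M$, the
orthogonal projection of $\M$ onto $x+T_x\M$ has a local inverse $\Psi_x$,
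defined on the ball of radius $1/(4K)$ in $T_x\M$, with $\Psi_x(0)=x$.

\begin{definition}
The class $\cP$ consists of the probability measures $\mu=\rho\,d\Vol_\M$, with
$\M$ as above and $\rho\geq1/K$, such that for every $x\in\M$ the derivatives of
$\Psi_x$ of orders $1,\dots,s+1$ and those of $\rho\circ\Psi_x$ of orders
$0,\dots,s$ are bounded by $K$ in $L^\infty$. The class $\cQ_\delta$ consists of
the probability measures $\nu$ on $\R^d$ with
\[
  \int\xi\,d\nu(\xi)=0,\qquad \int|\xi|^{2s}\,d\nu(\xi)\leq\delta^{2s}.
\]
\end{definition}

We observe $y_1,\dots,y_n$, i.i.d.\ with distribution $\mu*\nu$, where
$\mu\in\cP$, $\nu\in\cQ_\delta$ and $0\leq\delta\leq1$. Their empirical measure
is $P_n$. Centring the noise only fixes a translation of $\M$, which does not
affect the spectrum.

Fix $\alpha,\beta\in\R$ and define
\[
  \Delta_\mu f:=-\frac1{2\rho^\beta}\operatorname{div}(\rho^\alpha\nabla f),
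\]
a self-adjoint operator on $L^2(\M,\rho^\beta d\Vol_\M)$. Its eigenvalues,
repeated according to multiplicity, are
$0=\lambda_1(\mu)<\lambda_2(\mu)\leq\cdots$. The choice $(\alpha,\beta)=(2,1)$
gives $\Delta_\rho$, the choice $(0,0)$ gives one half of the Laplace--Beltrami
operator, and $\alpha=\beta$ gives the operators of diffusion maps. We fix an
index $l$. Constants $C,c>0$ depend only on $m,d,s,K,\alpha,\beta$ and $l$, and
may change from line to line.

Let $\mathcal F$ be the set of functions $y\mapsto H(y)\,\psi(\varphi(y))$,
where $H:\R^d\to\R$ is supported in $B(0,K+2)$, $\varphi:\R^d\to\R^m$, and
\[
  \|H\|_{C^{2d}}\leq1,\qquad \|\varphi\|_{C^{2d}}\leq1,\qquad
  \|\psi\|_{H^{q-1}(\R^m)}\leq1.
\]
Such a function has limited smoothness in only $m$ directions. For probability
measures $P,P'$ define
\[
  D(P,P'):=\sup_{F\in\mathcal F}\Bigl|\int F\,d(P-P')\Bigr|.
\]

\begin{lemma}\label{lem:empirical}
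The functions in $\mathcal F$ are uniformly bounded and uniformly
$\frac12$-H\"older. If $P_n$ is the empirical measure of $n$ independent samples
from any $P$, then $\E D(P_n,P)\leq Cn^{-1/2}$. For $p\geq1$ and $n\geq2$, we
have $D(P_n,P)\leq C\sqrt{p\log n/n}$ with probability at least $1-n^{-p}$.
\end{lemma}

\begin{proof}
The first claim is the Sobolev embedding, since $q-1\geq m/2+1/2$. To
approximate $F\in\mathcal F$ uniformly within $Ct$, it suffices to approximate
$H$ within $t$, $\varphi$ within $t^2$ and $\psi$ within $t$, uniformly on
bounded sets. The unit ball of $C^{2d}$ on a ball of $\R^d$ has entropy
$O(t^{-1/2})$ in the uniform norm \cite[Theorem~2.7.1]{VW}, and that of
$H^{q-1}$ on a cube of $\R^m$ has entropy $O(t^{-m/(q-1)})$ \cite{BS}. So
$\mathcal F$ has entropy $O(t^{-1}+t^{-m/(q-1)})$. The square root of this bound
is integrable at zero, and Dudley's inequality \cite[Theorem~2.14.1]{VW} gives
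the bound in expectation. McDiarmid's inequality gives the last claim.
\end{proof}

\begin{definition}[The estimator]\label{def:estimator}
Let $(\hat\mu,\hat\nu)\in\cP\times\cQ_\delta$ minimize $D(\mu'*\nu',P_n)$ over
$(\mu',\nu')\in\cP\times\cQ_\delta$, up to an error $n^{-1/2}$.
\end{definition}

Since $D$ is continuous under weak convergence, we can choose the pair
measurably from a fixed countable dense set. By the triangle inequality,
\begin{equation}\label{eq:fit}
  D(\hat\mu*\hat\nu,\mu*\nu)\leq2D(P_n,\mu*\nu)+n^{-1/2}.
\end{equation}

\section{Main Results}\label{sec:results}

\subsection{Eigenvalue estimation}

\begin{theorem}\label{thm:eigenvalue}
For all $n\geq1$, $\delta\in[0,1]$, $\mu\in\cP$ and $\nu\in\cQ_\delta$,
\[
  \E\bigl|\lambda_l(\hat\mu)-\lambda_l(\mu)\bigr|
  \;\leq\;C\bigl(n^{-1/2}+\delta^{2s}\bigr).
\]
The same bound is attained by an estimator that does not depend on $\delta$.
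\end{theorem}

\subsection{Eigenfunction estimation}

Let $I\subseteq\{1,\dots,l\}$ be a nonempty set of indices, and let
\[
  \gamma:=\min\bigl(\{1\}\cup\{|\lambda_i(\mu)-\lambda_k(\mu)|:
  k\in I,\ i\notin I\}\bigr).
\]
For example, $I$ may be $\{1,\dots,l\}$ or a multiplicity block. Let $P_I$ be
the spectral projector of $\Delta_\mu$ for the indices in $I$. Let $\hat u_k$ be
orthonormal eigenfunctions of $\Delta_{\hat\mu}$, in the order of their
eigenvalues. Extend them to $\R^d$ by taking the value at a nearest point of the
support of $\hat\mu$, chosen measurably. Define $\hat P_I$ as the orthogonal
projection of $L^2(\M,\rho^\beta d\Vol_\M)$ onto the span of the restrictions to
$\M$ of the $\hat u_k$, $k\in I$.

\begin{theorem}\label{thm:projector}
For all $n\geq1$, $\delta\in[0,1]$, $\mu\in\cP$ and $\nu\in\cQ_\delta$, if
$\gamma>0$ then
\[
  \E\|\hat P_I-P_I\|_{\mathrm{HS}}
  \;\leq\;\frac C\gamma\Bigl(n^{-\frac{s+1}{2s+m+4}}+\delta^{s+1}\Bigr).
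\]
\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $(\alpha,\beta)=(2,1)$ and $l\geq2$, and let $K$ be large enough depending
on $m,d,s$ and $l$.
\begin{enumerate}
\item For every $\delta\in(0,1]$ there are $\mu_0,\mu_1\in\cP$, on the same
manifold, and $\nu_0,\nu_1\in\cQ_\delta$ such that
\[
  \mu_0*\nu_0=\mu_1*\nu_1
  \qquad\text{and}\qquad
  |\lambda_l(\mu_0)-\lambda_l(\mu_1)|\geq c\,\delta^{2s}.
\]
Moreover, a unit $l$-th eigenfunction of $\Delta_{\mu_0}$ is at $L^2$ distance
at least $c\,\delta^{s+1}$ from the span of the first $l$ eigenfunctions of
$\Delta_{\mu_1}$.
\item For all $n\geq C$ and $\delta\in[0,1]$ there is a $\nu\in\cQ_\delta$,
supported in $\bar B(0,\delta)$, such that every estimator $\hat\lambda$, even
one that depends on $\nu$, satisfies
\[
  \sup_{\mu\in\cP}\E|\hat\lambda-\lambda_l(\mu)|
  \;\geq\;c\Bigl(n^{-1/2}+\bigl(\delta/\log n\bigr)^{2s}\Bigr).
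\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minimax}
Under the hypotheses of Theorem~\ref{thm:lower}, for all $n\geq1$ and
$\delta\in[0,1]$,
\[
  c\bigl(n^{-1/2}+\delta^{2s}\bigr)
  \;\leq\;\inf_{\hat\lambda}\ \sup_{\mu\in\cP,\ \nu\in\cQ_\delta}
  \E|\hat\lambda-\lambda_l(\mu)|
  \;\leq\;C\bigl(n^{-1/2}+\delta^{2s}\bigr).
\]
\end{corollary}

\begin{remark}[Scope]
These results concern statistical accuracy, and we give no efficient algorithm
for Definition~\ref{def:estimator}. The exponents do not depend on $d$, but the
constants do. We do not claim that the power of $n$ in
Theorem~\ref{thm:projector} is sharp. The noise in the first part of
Theorem~\ref{thm:lower} is unbounded. For bounded noise, our upper and lower
bounds differ by at most a factor $(\log n)^{2s}$.
\end{remark}

\section{The Calibration Argument}\label{sec:calibration}

This section is deterministic. We take $\mu,\mu'\in\cP$ and
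$\nu,\nu'\in\cQ_\delta$, and write
\[
  D:=D(\mu*\nu,\mu'*\nu').
\]
We assume throughout that $\delta+D\leq c_1$, for a small constant $c_1$. By the
H\"older bound of Lemma~\ref{lem:empirical},
$D(\mu,\mu')\leq D+C\delta^{1/2}$, so $D(\mu,\mu')$ is small as well. Our aim is
Proposition~\ref{prop:stability}.

\subsection{A common reference manifold}

\begin{lemma}\label{lem:reference}
There is a finite family of compact, connected $C^\infty$ submanifolds $\N$,
each with a number $\tau\in(0,\frac18)$ such that its reach exceeds $4\tau$, for
which the following holds. If $D(\mu,\mu')$ is small enough, then for one of
them, with nearest-point projection $\pi$ and volume measure $dt$,
\[
  \mu=\iota_\#(r\,dt),\qquad \pi\circ\iota=\mathrm{id}_\N,\qquad
  |\iota(t)-t|\leq\tau,\qquad
  \|\iota\|_{W^{s+1,\infty}}+\|r\|_{W^{s,\infty}}+\|1/r\|_\infty\leq C,
\]
and the same holds for $\mu'$ with $\iota',r'$. Moreover,
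$\|\iota-\iota'\|_{C^s}\to0$ uniformly as $D(\mu,\mu')\to0$.
\end{lemma}

\begin{proof}
A lower bound on the reach is preserved under Hausdorff limits
\cite[Theorem~4.13]{Federer}. So, by the Arzel\`a--Ascoli theorem, $\cP$ is
weakly compact, and weak convergence in $\cP$ implies convergence of the
manifolds in $C^s$. The distance $D$ is continuous and separates the points of
$\cP$, so it metrizes this topology.

Fix $\mu_*\in\cP$. Since $s\geq2$, its manifold can be approximated in $C^2$ by
smooth manifolds whose reach is bounded below. For a close enough approximation
$\N$, the map $\pi$ is a diffeomorphism from the manifold of $\mu_*$ onto $\N$.
The same is then true for all $\mu$ in a closed neighbourhood of $\mu_*$. Let
$\iota$ be the inverse map. The inverse function theorem gives the stated bounds
on this neighbourhood, and $\mu\mapsto\iota$ is uniformly continuous into $C^s$
there. Finitely many of the interiors of these neighbourhoods cover $\cP$, and a
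Lebesgue number of the cover completes the proof.
\end{proof}

We fix this $\N$. Sobolev norms on $\N$ are defined by powers of its
Laplace--Beltrami operator, and $H^{-j}$ is the dual of $H^j$. Multiplication by
a function in $W^{s,\infty}$ is bounded on $H^j$ for $|j|\leq s$. Let $\zeta$ be
a smooth function, compactly supported in the open tube of radius $4\tau$ around
$\N$ and equal to $1$ on the tube of radius $3\tau$. Put
\[
  w:=\iota-\iota',\qquad Z(y):=\zeta(y)\bigl(y-\iota'(\pi y)\bigr).
\]
Then $Z(\iota'(t))=0$ and $Z(\iota(t))=w(t)$.

A \emph{test function of order $j$} is a finite sum
\[
  F(y)=\sum_i\psi_i(\pi y)H_i(y),
  \qquad\text{with norm}\qquad \|F\|_j:=\sum_i\|\psi_i\|_{H^j(\N)},
\]
where $\psi_i\in C^j(\N)$ and the $H_i$ are smooth and compactly supported in
the tube of radius $4\tau$. The $H_i$ used below come from a finite list that
depends only on $\N$ and $s$, and we absorb their norms into the constants. A
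partial derivative of a test function of order $j\geq1$ has order $j-1$, with
$\|\partial F\|_{j-1}\leq C\|F\|_j$. The components $Z_i$ of $Z$ are test
functions whose coefficients are bounded in $W^{s+1,\infty}$.

Take a partition of unity on $\N$, subordinate to charts. It writes each
translate $F(\cdot+\xi)$, $|\xi|\leq\tau$, as a combination of boundedly many
elements of $\mathcal F$, in which $\varphi$ is a rescaled chart composed with
$\pi(\cdot+\xi)$. Hence, for $F$ of order at least $q-1$,
\begin{equation}\label{eq:testD}
  \Bigl|\int F(y+\xi)\,d(P-P')(y)\Bigr|\leq C\|F\|_{q-1}\,D(P,P'),
  \qquad|\xi|\leq\tau.
\end{equation}

\subsection{Averages of translates}

Define
\[
  \Phi_F(\xi):=\int F(x+\xi)\,d\mu(x),\qquad
  \Phi'_F(\xi):=\int F(x+\xi)\,d\mu'(x).
\]
The first part of the next lemma says that averaging gains $s$ derivatives. The
second part says that, near $\xi=0$, a factor $Z_i$ gains one more.

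\begin{lemma}\label{lem:translate}
There is a constant $\tau_1\in(0,\tau]$ such that the following holds on the
ball $|\xi|\leq\tau_1$, both for $\Phi_F$ and for $\Phi'_F$.
\begin{enumerate}
\item If $F$ has order $j$, $0\leq j\leq s$, then
$\|\Phi_F\|_{W^{s+j,\infty}}\leq C\|F\|_j$.
\item If $F=GZ_i$, where $G$ has order $j-1$ and $1\leq j\leq s$, there is a
polynomial $T_F$ of degree less than $s+j$, with coefficients bounded by
$C\|G\|_{j-1}$, such that
\[
  |\Phi_F(\xi)-T_F(\xi)|\leq
  C\|G\|_{j-1}\bigl(|\xi|^{s+j}+|\xi|^{s+j-1}\|w\|_{L^2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $t\mapsto\pi(\iota(t)+\xi)$ is within $C|\xi|$ of the identity in $C^1$.
For $\tau_1$ small it is therefore a diffeomorphism of $\N$. Its inverse
$\Sigma(t,\xi)$ is bounded in $W^{s+1,\infty}$ jointly in $(t,\xi)$, and
$\Sigma(t,0)=t$. For $F=\psi(\pi y)H(y)$, a change of variables gives
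\begin{equation}\label{eq:change}
  \Phi_F(\xi)=\int_\N\psi(t)A(t,\xi)\,dt,\qquad
  A:=H\bigl(\iota(\Sigma)+\xi\bigr)\,r(\Sigma)\operatorname{Jac}_t\Sigma,
\end{equation}
and $\|A\|_{W^{s,\infty}}\leq C$. This proves the first part for $j=0$. The
general case follows from $\partial^\sigma\Phi_F=\Phi_{\partial^\sigma F}$ for
multi-indices $|\sigma|\leq j$.

For the second part, first let $j=1$ and $G=\psi(\pi y)H(y)$. The same change of
variables gives
\[
  \Phi_F(\xi)=\int_\N\psi(t)A(t,\xi)B(t,\xi)\,dt,\qquad
  B(t,\xi):=\bigl(\iota(\Sigma(t,\xi))+\xi-\iota'(t)\bigr)_i.
\]
Here $\|B\|_{W^{s+1,\infty}}\leq C$ and $B(t,0)=w_i(t)$, so
$|B|\leq|w(t)|+C|\xi|$. Let $A^\sharp$ and $B^\sharp$ be the Taylor polynomials
of $A$ and $B$ in $\xi$, of degrees $s-1$ and $s$. Then
\[
  |AB-A^\sharp B^\sharp|\leq|A-A^\sharp|\,|B|+|A^\sharp|\,|B-B^\sharp|
  \leq C\bigl(|\xi|^s|w(t)|+|\xi|^{s+1}\bigr).
\]
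Discard the monomials of $A^\sharp B^\sharp$ of degree greater than $s$,
integrate against $\psi$ and apply Cauchy--Schwarz. This proves the case $j=1$.

For $j\geq2$ and $|\sigma|=j-1$, Leibniz's rule writes $\partial^\sigma F$ as
$(\partial^\sigma G)Z_i$ plus terms in which $Z_i$ is differentiated. The case
$j=1$ applies to the first term. In each of the others $G$ is differentiated at
most $j-2$ times and $Z_i$ at most $s-1$ times. Such a term is a test function
of order $1$ with norm at most $C\|G\|_{j-1}$, and the first part applies to it.
So $\partial^\sigma\Phi_F$ is a polynomial of degree at most $s$, up to an error
$C\|G\|_{j-1}(|\xi|^{s+1}+|\xi|^s\|w\|_{L^2})$. Insert this into the integral
remainder of Taylor's formula of order $j-1$ for $\Phi_F$. The derivatives of
lower order at zero are bounded by $C\|G\|_{j-1}$, and the claim follows.

The proof for $\Phi'_F$ is the same, except that $B(t,0)=0$.
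\end{proof}

In the first case of the lemma we let $T_F$ be the Taylor polynomial of $\Phi_F$
at zero of degree $s+j-1$. In both cases $T'_F$ denotes the polynomial for
$\Phi'_F$.

\subsection{Approximate deconvolution}

Let $\nu_*$ be the distribution of $\xi\,\mathbf 1_{\{|\xi|\leq\tau_1/(2s)\}}$
when $\xi$ has distribution $\nu$, and define $\nu'_*$ from $\nu'$ in the same
way. By the moment bound, truncation changes each distribution by at most
$C\delta^{2s}$ in total variation, and the new means have size at most
$C\delta^{2s}$. In particular,
\begin{equation}\label{eq:trunc}
  D(\mu*\nu_*,\mu'*\nu'_*)\leq D+C\delta^{2s}.
\end{equation}
Write $\mathbf I$ for the unit mass at the origin, and define the signed
measures
\[
  U:=\sum_{i=0}^{2s-1}(\mathbf I-\nu_*)^{*i},\qquad
  R:=(\mathbf I-\nu_*)^{*2s},\qquad
  \kappa:=U*\nu'_*-\mathbf I.
\]
They are supported in $\bar B(0,\tau_1)$. By Minkowski's inequality,
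\begin{equation}\label{eq:absmom}
  \int|\xi|^k\,d\bigl(|U|+|R|+|\kappa|\bigr)\leq C\delta^k,
  \qquad0\leq k\leq2s.
\end{equation}
Since $\mathbf I-\nu_*$ has mass zero, $R$ annihilates the polynomials of degree
less than $2s$. The measure $\kappa$ has mass zero, and its first moment is the
difference of the means of $\nu'_*$ and $\nu_*$. Finally, $U*\nu_*=\mathbf I-R$,
so
\begin{equation}\label{eq:identity}
  \mu-\mu'=U*(\mu*\nu_*-\mu'*\nu'_*)+R*\mu+\kappa*\mu'.
\end{equation}

\begin{lemma}\label{lem:master}
Let $q\leq j\leq s$. Suppose either that $F$ has order $j$ and $\|F\|_j\leq1$,
or that $F=GZ_i$ with $G$ of order $j-1$ and $\|G\|_{j-1}\leq1$. Then
\[
  \Bigl|\int F\,d(\mu-\mu')-\int T'_F\,d\kappa\Bigr|
  \leq C\bigl(D+\delta^{s+j}+\|w\|_{L^2}^2\bigr).
\]
\end{lemma}

\begin{proof}
Integrate $F$ against \eqref{eq:identity}. In both cases $\|F\|_{q-1}\leq C$, so
the first term is $O(D+\delta^{2s})$ by \eqref{eq:testD}, \eqref{eq:trunc} and
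\eqref{eq:absmom}. The other two terms are $\int\Phi_F\,dR$ and
$\int\Phi'_F\,d\kappa$. By Lemma~\ref{lem:translate} and \eqref{eq:absmom},
replacing $\Phi_F,\Phi'_F$ by $T_F,T'_F$ changes them by at most
\[
  C\bigl(\delta^{s+j}+\delta^{s+j-1}\|w\|_{L^2}\bigr)
  \leq C\bigl(\delta^{s+j}+\|w\|_{L^2}^2\bigr).
\]
Since $T_F$ has degree less than $2s$, we have $\int T_F\,dR=0$.
\end{proof}

\subsection{The moments of the noise}

The moments of $\kappa$ measure the discrepancy between the two noises. Put
\[
  \kappa_k(v):=\int(v\cdot\xi)^k\,d\kappa(\xi),\qquad
  a_k:=\max_{|v|=1}|\kappa_k(v)|.
\]
For $k<2s$, every moment of $\kappa$ of order $k$ is at most $Ca_k$ in absolute
value, because all norms on homogeneous polynomials of degree $k$ are
equivalent. The next lemma is where we use that the manifold is closed.

\begin{lemma}\label{lem:calibration}
For $0\leq k<2s$, we have $a_k\leq C\bigl(D+\delta^{2s}+\|w\|_{L^2}^2\bigr)$.
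\end{lemma}

\begin{proof}
We know that $a_0=0$ and $a_1\leq C\delta^{2s}$. Let $2\leq k<2s$, and choose a
unit vector $v$ with $|\kappa_k(v)|=a_k$. Let $t_0$ be a point where
$t\mapsto v\cdot\iota'(t)$ attains its maximum on $\N$, and put $G:=v\cdot Z$.
Near the support of $\mu'$ we have $G(y)=v\cdot y-v\cdot\iota'(\pi y)$. The
differential of $v\cdot\iota'$ vanishes at $t_0$, so
\[
  \nabla G(\iota'(t_0))=v.
\]
The function $\nabla G$ is $C$-Lipschitz, and $\kappa_k$ is $Ca_k$-Lipschitz on
$B(0,2)$. Hence there is a constant $c$ such that, for $t$ within distance $c$
of $t_0$,
\begin{equation}\label{eq:near}
  \bigl|\kappa_k\bigl(\nabla G(\iota'(t))\bigr)-\kappa_k(v)\bigr|\leq a_k/2.
\end{equation}
Take a smooth $\chi\geq0$ on $\N$, supported in this ball, with
$\int\chi r'\,dt=1$ and $\|\chi\|_{C^s}\leq C$. Then $F:=(\chi\circ\pi)\,G^k$ is
a test function of order $s$ with $\|F\|_s\leq C$. Since $k\geq2$ and $w$ is
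bounded,
\[
  \Bigl|\int F\,d(\mu-\mu')\Bigr|
  =\Bigl|\int\chi\,(v\cdot w)^k\,r\,dt\Bigr|\leq C\|w\|_{L^2}^2.
\]
Since $G$ vanishes on the support of $\mu'$,
\[
  \Phi'_F(\xi)=\int\chi(t)\bigl(\nabla G(\iota'(t))\cdot\xi\bigr)^k r'(t)\,dt
  +O(|\xi|^{k+1}).
\]
So $T'_F$ has no terms of degree less than $k$, and its part of degree $k$ is
the integral displayed. By \eqref{eq:near}, the integral of this part against
$\kappa$ has absolute value at least $a_k/2$. The other coefficients of $T'_F$
are bounded by $C$. Lemma~\ref{lem:master} with $j=s$ now gives
\[
  a_k\leq C\Bigl(D+\delta^{2s}+\|w\|_{L^2}^2+\sum_{k<i<2s}a_i\Bigr),
\]
and the claim follows by downward induction from $k=2s-1$.
\end{proof}

\subsection{Stability of the measure}

\begin{proposition}\label{prop:stability}
If $c_1$ is small enough, then for $q\leq j\leq s$,
\[
  \|r-r'\|_{H^{-j}}+\|w\|_{H^{1-j}}\leq C\bigl(D+\delta^{s+j}\bigr).
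\]
\end{proposition}

\begin{proof}
Let $\psi$ be smooth on $\N$. For $F=\zeta\cdot(\psi\circ\pi)$ we have
$\int F\,d(\mu-\mu')=\int\psi\,(r-r')\,dt$, and $\|F\|_j=\|\psi\|_{H^j}$. For
$F=GZ_i$ with $G=\zeta\cdot((\psi/r)\circ\pi)$ we have
$\int F\,d(\mu-\mu')=\int\psi\,w_i\,dt$, and
$\|G\|_{j-1}\leq C\|\psi\|_{H^{j-1}}$. Apply Lemma~\ref{lem:master} to these
functions, and bound $\int T'_F\,d\kappa$ by Lemma~\ref{lem:calibration}. By
duality,
\begin{equation}\label{eq:preabsorb}
  \|r-r'\|_{H^{-j}}+\|w\|_{H^{1-j}}
  \leq C\bigl(D+\delta^{s+j}+\|w\|_{L^2}^2\bigr).
\end{equation}
Now $\|w\|_{L^2}^2\leq\|w\|_{H^{1-s}}\|w\|_{H^{s-1}}$, and by
Lemma~\ref{lem:reference} the last factor is as small as we like if $c_1$ is
small. For $j=s$ we can therefore absorb $\|w\|_{L^2}^2$ into the left-hand side
of \eqref{eq:preabsorb}. This gives $\|w\|_{H^{1-s}}\leq C(D+\delta^{2s})$, and
hence the same bound for $\|w\|_{L^2}^2$. Substituting it in
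\eqref{eq:preabsorb} proves the claim for every $j$.
\end{proof}

\section{Eigenvalue Estimation}\label{sec:eigenvalue}

We keep the notation of Section~\ref{sec:calibration} and pull both operators
back to $\N$. Let $g$ be the metric induced by $\iota$ and let $J\,dt$ be its
volume measure, so that $\rho\circ\iota=r/J$. The operator $\Delta_\mu$
corresponds to the forms
\[
  \cE(u,v)=\int_\N A(du,dv)\,dt,\qquad \cB(u,v)=\int_\N Buv\,dt,
\]
where now
\[
  A:=\tfrac12(r/J)^\alpha Jg^{-1},\qquad B:=(r/J)^\beta J.
\]
Primes denote the same objects for $\mu'$, and $\cE(u):=\cE(u,u)$. The
coefficients $A$ and $B$ are uniformly positive and bounded in $W^{s,\infty}$.
So the Courant--Fischer principle gives $\lambda_l(\mu)\leq C$ on $\cP$. By
elliptic regularity \cite[Theorem~8.10]{GT}, the first $l$ unit eigenfunctions
are bounded in $H^{s+1}$. Put
\[
  e_j:=\|r-r'\|_{H^{-j}}+\|w\|_{H^{1-j}},\qquad 1\leq j\leq s.
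\]

\begin{lemma}\label{lem:coeff}
We have $\|A-A'\|_{H^{-j}}+\|B-B'\|_{H^{-j}}\leq Ce_j$ for $1\leq j\leq s$, and
$|\lambda_k(\mu)-\lambda_k(\mu')|\leq Ce_s$ for $k\leq l$.
\end{lemma}

\begin{proof}
The coefficients are smooth functions of $(d\iota,r)$, as long as $d\iota$ is
injective and $r>0$. Both conditions hold uniformly on the segment from
$(\iota',r')$ to $(\iota,r)$, because the identity $\pi\circ\iota=\mathrm{id}$
holds along it. Integrating along the segment writes $A-A'$ and $B-B'$ as linear
combinations of $r-r'$ and the components of $dw$, with coefficients bounded in
$W^{s,\infty}$. This gives the first claim.

Let $u$ be in the span of the first $k$ eigenfunctions for $\mu$, with
$\cB(u)=1$. Since $H^s$ is an algebra, $du\otimes du$ and $u^2$ are bounded in
$H^s$. So $|\cE'(u)-\cE(u)|+|\cB'(u)-\cB(u)|\leq Ce_s$, and $\cB'(u)\geq c$. The
Courant--Fischer principle gives $\lambda_k(\mu')\leq\lambda_k(\mu)+Ce_s$.
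Exchanging $\mu$ and $\mu'$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigenvalue}]
For all $\delta\geq0$, $\mu,\mu'\in\cP$ and $\nu,\nu'\in\cQ_\delta$,
\begin{equation}\label{eq:lipschitz}
  |\lambda_l(\mu)-\lambda_l(\mu')|
  \leq C\bigl(D(\mu*\nu,\mu'*\nu')+\delta^{2s}\bigr).
\end{equation}
If $\delta+D\leq c_1$, this is Lemma~\ref{lem:coeff} combined with
Proposition~\ref{prop:stability} at $j=s$. Otherwise it holds because the
eigenvalues are bounded. Take $(\mu',\nu')=(\hat\mu,\hat\nu)$, and use
\eqref{eq:fit} and Lemma~\ref{lem:empirical}. This proves the first claim.

For the second, let $(\hat\mu,\hat\nu)$ instead minimize
$D(\mu'*\nu',P_n)+\int|\xi|^{2s}d\nu'$, up to $n^{-1/2}$, over $\mu'\in\cP$ and
all centred $\nu'$. Put $\hat\delta^{2s}:=\int|\xi|^{2s}d\hat\nu$. Comparison
with the true pair gives
\[
  D(\hat\mu*\hat\nu,\mu*\nu)+\hat\delta^{2s}
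  \leq2D(P_n,\mu*\nu)+\delta^{2s}+n^{-1/2}.
\]
Now apply \eqref{eq:lipschitz} with $\max(\delta,\hat\delta)$ in place of
$\delta$.
\end{proof}

\section{Eigenfunction Estimation}\label{sec:eigenfunction}

Let $S_I$ be the range of $P_I$, pulled back to $\N$, and let $u'_k$ be
$\cB'$-orthonormal eigenfunctions for $\mu'$. Since $s>m/2+1$, these are bounded
in $C^2$ for $k\leq l$.

\begin{lemma}\label{lem:duality}
For $k\in I$, we have $\dist_{L^2}(u'_k,S_I)\leq Ce_1/\gamma$.
\end{lemma}

\begin{proof}
Write $u'=u'_k$, $\lambda=\lambda_k(\mu)$ and $\lambda'=\lambda_k(\mu')$. Let
$z$ be the component of $u'$ that is $\cB$-orthogonal to $S_I$. By the
definition of $\gamma$, the equation $(\Delta_\mu-\lambda)v=z$ has a solution
with $\|v\|_{L^2}\leq C\|z\|_{L^2}/\gamma$. Elliptic regularity gives
$\|v\|_{H^2}\leq C\|z\|_{L^2}/\gamma$. Since $\cE'(u',v)=\lambda'\cB'(u',v)$,
\begin{align*}
  \cB(z)&=\cB(u',z)=\cE(u',v)-\lambda\cB(u',v)\\
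  &=(\cE-\cE')(u',v)+\lambda'(\cB'-\cB)(u',v)+(\lambda'-\lambda)\cB(u',v).
\end{align*}
The products $du'\otimes dv$ and $u'v$ have $H^1$ norm at most $C\|v\|_{H^2}$.
By Lemma~\ref{lem:coeff} and $e_s\leq e_1$, the right-hand side is at most
$Ce_1\|v\|_{H^2}\leq Ce_1\|z\|_{L^2}/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projector}]
Take $(\mu',\nu')=(\hat\mu,\hat\nu)$, and suppose first that
$\delta+D\leq c_1$. The functions $r-r'$ and $w$ are bounded in $H^s$ and
$H^{s+1}$, respectively. Interpolating between these bounds and
Proposition~\ref{prop:stability} at $j=q$ gives
\[
  e_1\leq C\bigl(D+\delta^{s+q}\bigr)^{\frac{s+1}{s+q}}
  \leq C\bigl(D^{\frac{s+1}{s+q}}+\delta^{s+1}\bigr).
\]
A nearest point to $\iota(t)$ on the support of $\hat\mu$ is within $2|w(t)|$ of
$\iota'(t)$. Since $u'_k$ and $\pi$ are Lipschitz, it follows that
$\|\hat u_k\circ\iota-u'_k\|_{L^2}\leq C\|w\|_{L^2}\leq Ce_1$. By
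Lemmas~\ref{lem:coeff} and~\ref{lem:duality}, the functions $\hat u_k\circ\iota$,
$k\in I$, have a $\cB$-Gram matrix within $Ce_1$ of the identity, and each is
within $Ce_1/\gamma$ of $S_I$. If $e_1$ is small, the two projections therefore
have the same rank, and
\[
  \|\hat P_I-P_I\|_{\mathrm{HS}}
  =\sqrt2\,\|(1-P_I)\hat P_I\|_{\mathrm{HS}}
  \leq\frac C\gamma\bigl(D^{\frac{s+1}{s+q}}+\delta^{s+1}\bigr).
\]
If $e_1$ is not small, or if $\delta+D>c_1$, the final bound holds trivially,
since both projections have rank at most $l$. Take expectations, using Jensen's
inequality, \eqref{eq:fit}, Lemma~\ref{lem:empirical} and $2q\leq m+4$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $(\alpha,\beta)=(2,1)$ and $l\geq2$. All measures are supported
in $\R^{m+1}\subseteq\R^d$, and the Fourier transform of a measure $\sigma$ is
written $\widehat\sigma(\omega)=\int e^{-i\omega\cdot x}d\sigma(x)$.

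\subsection{An oscillating perturbation of the density}

Let $\sigma_0$ be the probability measure on the unit sphere $S^m$ with density
proportional to $e^{x_1}$. Write $x_1=\cos\theta$, where $\theta\in[0,\pi]$ if
$m\geq2$, and $\theta$ is the polar angle if $m=1$. Let $\cI:=[\pi/3,2\pi/3]$.
For a smooth $h(\theta)$ supported in the interior of $\cI$, with $|h|\leq1/2$
and $\int h\,d\sigma_0=0$, put
\[
  \sigma_h:=(1+h)\sigma_0,\qquad \mu_h:=(T_b)_\#\sigma_h,\qquad
  T_b(x_1,x'):=(x_1,bx').
\]

We choose $b\in(0,1]$ so that the first $l+1$ eigenfunctions for every $\mu_h$
depend only on $\theta$. For $m=1$ take $b=1$. For $m\geq2$, the density of
$\mu_h$ on the ellipsoid $T_bS^m$ is
\[
  c\,b^{1-m}e^{\cos\theta}(1+h)\bigl(\sin^2\theta+b^2\cos^2\theta\bigr)^{-1/2}.
\]
It is at least $cb^{1-m}$ everywhere and at most $Cb^{1-m}$ over $\cI$. The
functions of $\theta$ form an invariant subspace, and test functions supported
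in $\cI$ show that it contains $l+1$ eigenvalues below $Cb^{1-m}$. Its
orthogonal complement consists of the functions with mean zero on each parallel.
The parallels are spheres of radius at most $b$, so these functions have
Rayleigh quotient at least $cb^{-1-m}$. A small $b$ therefore works, and we fix
it.

On functions of $\theta$, with primes now denoting derivatives, the forms are
\[
  \cE_h(u)=\int A_0(1+h)^2u'^2\,d\theta,\qquad
  \cB_h(u)=\int B_0(1+h)u^2\,d\theta.
\]
Here $A_0$ and $B_0$ are positive and analytic near $\cI$, and $B_0\,d\theta$ is
the distribution of $\theta$ under $\sigma_0$.

\begin{lemma}\label{lem:perturb}
Fix an integer $C_1\geq1$, and let $M$ be a large enough integer. Given at most
$C_1M$ real linear functionals of $h$, there is an $h$ annihilated by all of
them such that $\mu_h\in\cP$ and:
\begin{enumerate}
\item $\sigma_h$ and $\sigma_0$ have the same moments of order at most $M$;
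\item $\lambda_l(\mu_h)\leq\lambda_l(\mu_0)-cM^{-2s}$;
\item a unit $l$-th eigenfunction for $\mu_0$ is at $L^2$ distance at least
$cM^{-s-1}$ from the span of the first $l$ eigenfunctions for $\mu_h$.
\end{enumerate}
The constant $c$ and the threshold for $M$ may depend on $C_1$.
\end{lemma}

\begin{proof}
Add the $2M+1$ real constraints $\int hB_0e^{ik\theta}d\theta=0$, $|k|\leq M$.
They give the first item, because the average of a polynomial of degree at most
$M$ over the parallels is a trigonometric polynomial in $\theta$ of degree at
most $M$.

Divide $\cI$ into $N:=2(C_1+3)M$ equal intervals. On each, place a rescaled copy
$h_i$ of a fixed smooth bump, with height $N^{-s}$. The vectors
$(t_i)\in[-1,1]^N$ for which $h=\sum t_ih_i$ satisfies all the constraints form
a nonempty polytope. There are at most $N/2$ constraints, so at a vertex at
least $N/2$ of the $t_i$ equal $\pm1$. For such a vertex,
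\[
  \|h\|_{W^{i,\infty}}\leq CM^{i-s}\quad(0\leq i\leq s),\qquad
  |h|\geq cM^{-s}\text{ on a set of measure at least }c.
\]
In particular $\mu_h\in\cP$ if $K$ is large enough. As a function on the circle,
$hB_0$ has no Fourier modes of order at most $M$. Hence
\begin{equation}\label{eq:osc}
  \Bigl|\int hf\,d\theta\Bigr|\leq CM^{-s-i}\|f\|_{H^i(\cI)},
  \qquad0\leq i\leq s+1.
\end{equation}

Let $S$ be the span of the first $l$ eigenfunctions for $\mu_0$. It is a
finite-dimensional space of analytic functions. By compactness, the measure of
$\{\theta\in\cI:|u'|\leq t\}$ tends to zero with $t$, uniformly over $u\in S$
with $\cE_0(u)=1$. Therefore
\begin{equation}\label{eq:energy}
  \int h^2u'^2\,d\theta\geq cM^{-2s}\cE_0(u),\qquad u\in S.
\end{equation}

\emph{The eigenvalue.} We use the corrector of one-dimensional homogenization.
Fix a smooth $\chi$ supported in the interior of $\cI$ with integral $1$. For
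$u\in S$ with $\cB_0(u)=1$, let $\phi$ be the function supported in $\cI$ with
\[
  \phi'=-2hu'+c_u\chi,\qquad c_u:=2\int hu'\,d\theta=O(M^{-2s-1}).
\]
Integration by parts and \eqref{eq:osc} give $\|\phi\|_{L^2}\leq CM^{-s-1}$ and
$|\int B_0u\phi\,d\theta|\leq CM^{-2s-1}$. With \eqref{eq:osc} for $f=B_0u^2$,
this gives $\cB_h(u+\phi)=1+O(M^{-2s-1})$. Next,
$(1+h)^2(1-2h)^2=1-2h-3h^2+O(|h|^3)$. By \eqref{eq:osc} and \eqref{eq:energy},
\begin{align*}
  \cE_h(u+\phi)&=\cE_0(u)-3\int A_0h^2u'^2\,d\theta+O(M^{-2s-1})\\
  &\leq(1-cM^{-2s})\lambda_l(\mu_0)+CM^{-2s-1}.
\end{align*}
The map $u\mapsto u+\phi$ is linear and injective, and $\lambda_l(\mu_0)>0$. The
Courant--Fischer principle gives the second item.

\emph{The eigenfunction.} Let $u$ be a unit $l$-th eigenfunction for $\mu_0$,
and let $v$ be in the span of the first $l$ eigenfunctions for $\mu_h$. We may
assume that $\|v-u\|_{L^2}\leq M^{-s-1}$. Then $v$ and $\Delta_{\mu_h}v$ are
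bounded in $H^{s+1}$. The function $f:=(1+h)^2v'$ satisfies
$(A_0f)'=-B_0(1+h)\Delta_{\mu_h}v$, so it is bounded in $H^{s+1}(\cI)$. By
interpolation, $f\to u'$ uniformly on $\cI$ as $M\to\infty$. Since
$v'=f-2hf+O(M^{-2s})$, the bounds \eqref{eq:osc} and \eqref{eq:energy} give
\[
  \int(v'-u')hu'\,d\theta
  =\int h(f-u')u'\,d\theta-2\int h^2fu'\,d\theta+O(M^{-3s})\leq-cM^{-2s}.
\]
After integration by parts, the left-hand side is at most
$CM^{1-s}\|v-u\|_{L^2}$ in absolute value. This proves the third item.
\end{proof}

By Sturm--Liouville theory, $\lambda_l(\mu_0)<\lambda_{l+1}(\mu_0)$ if $m\geq2$
or $l$ is odd. In these cases the examples have a spectral gap bounded below, so
they show that the term $\delta^{s+1}$ in Theorem~\ref{thm:projector} is sharp.

Put $g:=\widehat{\sigma_h}-\widehat{\sigma_0}$. The first item and Taylor's
formula give, for $k\leq M$,
\begin{equation}\label{eq:small}
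  |\partial^\sigma g(\omega)|\leq\frac{2|\omega|^{M+1-k}}{(M+1-k)!}
  \qquad\text{for every multi-index with }|\sigma|=k.
\end{equation}

\subsection{Two models with the same observations}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, first part]
The classes $\cQ_\delta$ increase with $\delta$, so we may assume that $\delta$
is small. Let $k_0:=2s+m+2$. There is an even probability density $f_*$ on
$\R^{m+1}$ with $f_*(x)\asymp(1+|x|)^{-k_0}$ whose Fourier transform is
supported in the unit ball. For example, convolve $(1+|x|)^{-k_0}$ with the
square of a real, even Schwartz function whose Fourier transform is supported in
$B(0,1/2)$, and normalize. Let $\vartheta_1$ have density
$\Omega^{m+1}f_*(\Omega x)$, where $\Omega:=C_2/\delta$ and $C_2$ is so large
that $\int|x|^{2s}d\vartheta_1\leq\delta^{2s}/2$. We will find $h$ and a
probability measure $\vartheta_0$ with
$\sigma_0*\vartheta_0=\sigma_h*\vartheta_1$.

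\emph{The zeros of $\widehat{\sigma_0}$.} With $a=(m-1)/2$ and $J_a$ the Bessel
function,
\[
  \widehat{\sigma_0}(\omega)=c\,z^{-a}J_a(z),\qquad
  z^2=|\omega|^2-1+2i\omega_1.
\]
Since $2(\operatorname{Im}z)^2=|z^2|-\operatorname{Re}z^2\leq2$, we have
$|\operatorname{Im}z|\leq1$. The zeros $\pm j_k$ of $z^{-a}J_a(z)$ are real and
simple, and $j_k\sim\pi k$. By Hankel's asymptotic expansion
\cite[Chapters VII and XV]{Watson}, in the strip $|\operatorname{Im}z|\leq1$,
\[
  |z^{-a}J_a(z)|\geq c(1+|z|)^{-m/2}\min\bigl\{1,\min_k|z\mp j_k|\bigr\}.
\]
So the zero set $\mathcal Z$ of $\widehat{\sigma_0}$ is the union of the sets
$\mathcal Z_k=\{\omega_1=0,\ |\omega|=R_k\}$, where $R_k^2=1+j_k^2$. Also
\[
  \dist(\omega,\mathcal Z_k)\leq2|\omega_1|+\bigl||\omega|-R_k\bigr|
  \leq2|z^2-j_k^2|.
\]
With $\varrho(\omega):=\min\{1,\dist(\omega,\mathcal Z)\}$, these bounds give
\begin{equation}\label{eq:loj}
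  |\widehat{\sigma_0}(\omega)|\geq c\,\Omega^{-m/2-1}\varrho(\omega),
  \qquad|\omega|\leq2\Omega.
\end{equation}

\emph{Division.} Let $M:=\lceil10\Omega\rceil$. We require the derivatives of
$g$ of order at most $k_0+1$ to vanish at the points $(0,\pm R_k,0,\dots,0)$
with $R_k\leq2\Omega+1$. These are at most $CM$ real linear constraints on $h$,
and we take $h$ from Lemma~\ref{lem:perturb}. For $m\geq2$, $g$ is invariant
under the rotations that fix the first axis. So, for every $m$, these
derivatives vanish on all of $\mathcal Z\cap\bar B(0,2\Omega+1)$. By
\eqref{eq:small}, the derivatives of $g$ of order at most $k_0+2$ are bounded by
$e^{-\Omega}$ on this ball, for $\Omega$ large. Taylor's formula at a nearest
zero then gives
\[
  |\partial^\sigma g|\leq Ce^{-\Omega}\varrho^{\,k_0+2-|\sigma|}
  \qquad\text{on }\bar B(0,2\Omega),\quad|\sigma|\leq k_0.
\]
The derivatives of $\widehat{\sigma_0}$ are bounded. By \eqref{eq:loj} and the
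quotient rule, $Q:=g/\widehat{\sigma_0}$ satisfies
$|\partial^\sigma Q|\leq C\Omega^Ce^{-\Omega}\varrho^{\,k_0+1-|\sigma|}$ for
$|\sigma|\leq k_0$. So $Q$, extended by zero on $\mathcal Z$, is of class
$C^{k_0}$ on this ball, with norm at most $C\Omega^Ce^{-\Omega}$.

\emph{The second noise.} Multiply $Q$ by a smooth radial cutoff that equals $1$
on $\bar B(0,\Omega)$ and is supported in $B(0,2\Omega)$. Let $\ell$ be the
inverse Fourier transform of the product. It is real, because
$Q(-\omega)=\overline{Q(\omega)}$, and
$|\ell(x)|\leq C\Omega^Ce^{-\Omega}(1+|x|)^{-k_0}$. The density of $\vartheta_1$
lies between $c\,\Omega^{-k_0}(1+|x|)^{-k_0}$ and
$C\Omega^{m+1}(1+|x|)^{-k_0}$. Since $k_0>m+1$, for $\Omega$ large we get
$|\vartheta_1*\ell|\leq\frac12\vartheta_1$ pointwise. Hence
\[
  \vartheta_0:=\vartheta_1+\vartheta_1*\ell
\]
is a positive measure whose $2s$-th absolute moment is at most $\delta^{2s}$.
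Its Fourier transform is $\widehat{\vartheta_1}(1+Q)$. By \eqref{eq:small},
$Q(0)=0$ and $\nabla Q(0)=0$, so $\vartheta_0$ is a centred probability measure.
Finally,
\[
  \widehat{\sigma_0}\,\widehat{\vartheta_0}
  =(\widehat{\sigma_0}+g)\,\widehat{\vartheta_1}
  =\widehat{\sigma_h}\,\widehat{\vartheta_1}.
\]
The linear map $T_b$ has norm at most one, so $\nu_i:=(T_b)_\#\vartheta_i$
belongs to $\cQ_\delta$, and $\mu_0*\nu_0=\mu_h*\nu_1$. Take $\mu_1:=\mu_h$.
Since $M\asymp1/\delta$, Lemma~\ref{lem:perturb} gives the two separations.
\end{proof}

\subsection{Known bounded noise}

We use Le Cam's two-point bound \cite[Chapter~2]{Tsybakov}. If two models give
distributions of $(y_1,\dots,y_n)$ at total variation distance at most $1/2$,
then every estimator has expected error at least
$c|\lambda_l(\mu)-\lambda_l(\mu')|$ in one of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, second part]
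First we obtain $n^{-1/2}$, for any fixed $\nu$. On $S^m$ let $\rho_0$ be the
uniform density. Let $\rho_1$ be a smooth positive density that gives comparable
masses to $l$ fixed disjoint closed caps and is very small outside them. Cutoff
functions with disjoint supports, each equal to $1$ on one cap, show that
$\lambda_l(\rho_1)<\lambda_l(\rho_0)$ if it is small enough. Divide the segment
from $\rho_0$ to $\rho_1$ into $\lceil C\sqrt n\rceil$ equal steps. In one of
the steps $\lambda_l$ changes by at least $cn^{-1/2}$. If $C$ is large, the
squared Hellinger distance across each step is at most $1/(16n)$. Convolution
does not increase this distance, and Le Cam's bound applies.

For the other term we may assume that $\delta\geq1/n$, since otherwise the first
term dominates. Let $k:=\lceil(m+3)\log n\rceil$. Let $\vartheta$ be the
distribution of a sum of $k$ independent vectors, each uniform on the centred
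cube in $\R^{m+1}$ of side $\delta/(k\sqrt{m+1})$. It is centred and supported
in $\bar B(0,\delta)$, and
\[
  |\widehat\vartheta(\omega)|\leq\bigl(C_3k/(\delta|\omega|)\bigr)^k,
  \qquad C_3:=2(m+1).
\]
Take $h$ from Lemma~\ref{lem:perturb}, with $M:=\lceil e^3C_3k/\delta\rceil$ and
no extra constraints. For $|\omega|\leq M/e^2$, \eqref{eq:small} gives
$|g|\leq Ce^{-M}$. For larger $|\omega|$ we have $|g|\leq2$ and
$|\widehat\vartheta|\leq e^{-k}(M/(e^2|\omega|))^k$. The signed measure
$(\sigma_h-\sigma_0)*\vartheta$ is supported in $\bar B(0,2)$, so by Fourier
inversion its total variation is at most
\[
  C\int|g|\,|\widehat\vartheta|\,d\omega\leq CM^{m+1}e^{-k}
  \leq C(n\log n)^{m+1}n^{-m-3}\leq\frac1{2n}
\]
for $n$ large. Le Cam's bound applies to $\mu_0$ and $\mu_h$ with
$\nu:=(T_b)_\#\vartheta$, and their eigenvalues differ by at least
$cM^{-2s}\geq c(\delta/\log n)^{2s}$.
\end{proof}

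\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The upper bound is Theorem~\ref{thm:eigenvalue}. The first part of
Theorem~\ref{thm:lower} gives the lower bound $c\delta^{2s}$ for every $n$. The
second part gives $cn^{-1/2}$ for large $n$, and hence for every $n$, because
the minimax risk does not increase with $n$.
\end{proof}

\appendix
\section{Graph Laplacians on the Denoised Point Cloud}\label{app:graph}

Let $\M$ be smooth and orientable, let $\rho$ be smooth, and take
$(\alpha,\beta)=(2,1)$. Let $\eta\geq0$ be non-increasing, Lipschitz and
supported in $[0,1]$, with $\eta(1/2)>0$ and $\int_{\R^m}\eta(|v|)\,dv=1$. Put
$\sigma_\eta:=\int_{\R^m}v_1^2\eta(|v|)\,dv$. For points $z=(z_1,\dots,z_n)$,
let $\lambda_l[z]$ be the $l$-th eigenvalue of the graph Laplacian
\[
  (Lu)_i=\frac1{n\varepsilon^{m+2}}\sum_j
  \eta\Bigl(\frac{|z_i-z_j|}\varepsilon\Bigr)(u_i-u_j),
  \qquad\varepsilon=C_\varepsilon(\log n/n)^{1/(m+4)}.
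\]
We use the following result of Ageev and Aizenbud
\cite[Corollary~2 and Appendix~B]{AA}. Fix $p\geq1$ and a large enough
$C_\varepsilon$. Let $x'_1,\dots,x'_n$ be i.i.d.\ with distribution $\mu$, and
let $\delta'$ be deterministic with $\delta'/\varepsilon$ small enough. Then,
with probability at least $1-O(n^{-p})$, every cloud $z$ with
$\max_i|z_i-x'_i|\leq\delta'$ satisfies
\begin{equation}\label{eq:AA}
  |\lambda_l[z]-\sigma_\eta\lambda_l(\mu)|=O(\varepsilon+\delta'/\varepsilon).
\end{equation}

\begin{corollary}\label{cor:graph}
Fix $a>0$. Let $s$ be large enough depending on $a$ and $m$, and let $K$ be so
large that $\mu\in\cP$. Suppose that $\nu\in\cQ_\delta$ with
$\delta\leq n^{-a}$. Given the observations, draw $z_1,\dots,z_n$ independently
from $\hat\mu$. Then, with probability at least $1-O(n^{-p})$,
\[
  |\lambda_l[z]-\sigma_\eta\lambda_l(\mu)|=O(\varepsilon).
\]
\end{corollary}

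\begin{proof}
Take $(\mu',\nu')=(\hat\mu,\hat\nu)$ in Section~\ref{sec:calibration}. By
Lemma~\ref{lem:empirical} and \eqref{eq:fit}, $D=O(\sqrt{\log n/n})$ with
probability at least $1-n^{-p}$, and we work on this event with $n$ large.
Interpolate between Proposition~\ref{prop:stability} at $j=q$ and the bounds in
$H^s$, and use $H^{q-1}\subset L^\infty$. This gives
\[
  \|r-r'\|_\infty+\|w\|_\infty
  \leq C\bigl(D+\delta^{s+q}\bigr)^{\frac{s-q+1}{s+q}}.
\]
The exponent tends to $1$ as $s\to\infty$, and $2/(m+4)<1/2$. So for $s$ large
the right-hand side is $O(\varepsilon^2)$.

Solve $\operatorname{div}\nabla\phi=r-r'$ on $\N$. Then
$\|\nabla\phi\|_\infty\leq C\|r-r'\|_\infty$. As in Moser's construction, the
flow of $\nabla\phi/((1-u)r+ur')$ for $0\leq u\leq1$ gives a map $T$ that sends
$r\,dt$ to $r'\,dt$ and moves each point by $O(\varepsilon^2)$. Given the
observations, draw $t_i$ independently from $r\,dt$, and set $x'_i:=\iota(t_i)$
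and $z_i:=\iota'(T(t_i))$. The $x'_i$ are then i.i.d.\ with distribution $\mu$,
the $z_i$ are i.i.d.\ with distribution $\hat\mu$, and
$|z_i-x'_i|=O(\varepsilon^2)$. The claim follows from \eqref{eq:AA}.
\end{proof}

\end{document}
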